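\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ol}{\overline}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Ih's conjecture for isogeny classes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $K$ be a number field and let $S$ be a finite set of places of $K$
containing the archimedean ones. An algebraic number $x$ is
\emph{$S$-integral with respect to} $b\in K$ if no $K$-conjugate of $x$ has
the same reduction in ${\mathbb P}^1$ as $b$ at a place outside $S$.
Our subject is the following modular analogue of a conjecture made by Su-ion Ih
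for torsion and preperiodic points (see \cite{BIR}). Throughout,
``isogenous'' means isogenous over an algebraic closure.

\begin{conj}\label{ih}
Let $E$ and $E'$ be non-isogenous elliptic curves over $K$, and suppose that
$E$ has no complex multiplication. Only finitely many $j$-invariants of curves
isogenous to $E$ are $S$-integral with respect to $j(E')$.
\end{conj}

Edixhoven and Yafaev \cite{EY} and Yafaev \cite{Yaf} studied how Hecke orbits
and special points meet a curve in a Shimura variety in characteristic zero.
Since then the Andr\'e-Oort conjecture has been proved \cite{PST}, as has the
Zilber-Pink conjecture for curves in $Y(1)^3$ \cite{Pap}. A proof of the
Zilber-Pink conjecture for mixed Shimura varieties has been announced
\cite{OAI}. Conjecture \ref{ih} is not a case of these statements: it asks how
a Hecke orbit meets a given point on an integral model.

The finiteness results that we know of assume that the reference point is
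special. Habegger \cite{Hab} proved that only finitely many singular moduli are
units. Herrero, Menares and Rivera-Letelier \cite{HMR} proved the same for
$S$-units. Schmid \cite{Sch} treated $j$-invariants in an isogeny class that
differ from a fixed singular modulus by a unit. For an arbitrary reference
point the main result is that of Charles \cite{Cha}: the curves $E$ and $E'$
become isogenous modulo infinitely many primes. Thus the isogeny class of $E$
does not consist entirely of $S$-integral points.

We do not prove Conjecture \ref{ih} in general. We prove that it can fail only
along an extremely sparse sequence. For comparison, the isogeny class of $E$
has about $X$ Galois orbits of size at most $X$. We write $\log^*X$ for the
number of times one has to apply the logarithm to $X$ to reach a number at
most $1$. A finite place is called \emph{supersingular} if both $E$ and $E'$
have potentially supersingular reduction there.

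\begin{thm}\label{main}
Let $E$ and $E'$ be as in Conjecture \ref{ih}. The $j$-invariants of curves
isogenous to $E$ that are $S$-integral with respect to $j(E')$ and have degree
at most $X$ over $K$ form $O((\log\log X)^2)$ Galois orbits. If $S$ contains no
supersingular place, they form $O(\log^*X)$ Galois orbits.
\end{thm}

We obtain this together with an asymptotic formula. Put $a=j(E)$ and
$b=j(E')$. For a place $v$ of $K$, let $|\cdot|_v$ be an absolute value on
$\ol K$ above $v$ that extends a usual one of $\QQ$, and let
$n_v=[K_v:\QQ_v]/[K:\QQ]$. Define
$$
m_v(N)=\sum_C\log^+\frac1{|j(E/C)-b|_v},\qquad
I_S(N)=\sum_{v\notin S}n_v\,m_v(N),
$$
where $C$ runs through the $\psi(N)=N\prod_{p\mid N}(1+1/p)$ cyclic subgroups
of order $N$ of $E$. If $K=\QQ$ and $a,b\in\ZZ$, then $I_S(N)$ is the logarithm
of the part prime to $S$ of $|\Phi_N(a,b)|$, where $\Phi_N$ is the classical
modular polynomial. Finally, let
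$$
J(Y)=[\,Y,\ \exp(Y^{1/20})\,].
$$

\begin{thm}\label{asympt}
Let $E$ and $E'$ be any two non-isogenous elliptic curves over $K$.
\begin{enumerate}
\item For each $\eps>0$ we have $I_S(N)\ge(6-\eps)\psi(N)\log N$ for all but
$O((\log\log X)^2)$ integers $N\le X$.
\item Suppose that $S$ contains no supersingular place. Then
$$
I_S(N)=6\psi(N)\bigl(\log N+O(\log\log 3N)\bigr)
$$
outside a set of integers that has at most $|S|$ elements in $J(Y)$ for every
large $Y$. This set has $O(\log^*X)$ elements up to $X$.
\end{enumerate}
\end{thm}

In two situations we can remove the exceptions altogether.

\begin{thm}\label{finite}
\begin{enumerate}
\item Let $E$ be without complex multiplication. Let $E_1,\dots,E_k$ be
elliptic curves over $K$, not isogenous to $E$, any two of which are linked by
an isogeny of non-square degree. Suppose that $S$ contains the places where
$j(E_1)$ is not integral and no place that is supersingular for $(E,E_1)$.
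If $k>|S|$, then only finitely many $j$-invariants of curves isogenous to $E$
are $S$-integral with respect to all the $j(E_i)$.
\item Let $a,b\in\ZZ$ be the $j$-invariants of two non-isogenous curves. Then,
as $l$ runs through all primes,
$\log|\Phi_l(a,b)|=6l\log l+O(l\log\log 3l)$.
\end{enumerate}
\end{thm}

The general plan is that of \cite{Cha}. The sum of $n_vm_v(N)$ over all places
is known, so one has to show that a single place contributes little. This can
fail only if $E$ and $E'$ are $v$-adically very close to being $N$-isogenous.
Charles observed that two such near-isogenies bring $E$ close to a curve with
complex multiplication. We turn this into a gap principle of exponential
strength. At archimedean places the tool is a transcendence measure of Masser.
At supersingular places we use no transcendence result. We show there that the
near-isogenies with degree in $J(Y)$ span a lattice of rank at most two, and we
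control the whole lattice by applying the global height bound to its shortest
vector. The use of a global height to bound such local lattices goes back to
Shankar, Shankar, Tang and Tayou \cite{SSTT}.

The method compares near-isogenies with one another, so it cannot exclude an
isolated one. This is why finiteness escapes it in general.

\section{Local estimates.}

In this section $E$ and $E'$ are any two non-isogenous elliptic curves over $K$
and $v$ is a fixed place. Implied constants, and the meaning of ``large'', may
depend on these data. We put $L(N)=\psi(N)\log 2N$. We write $d(N)$ and
$\sigma(N)$ for the number and the sum of the divisors of $N$, and recall that
$$
N\le\psi(N)\le\sigma(N)\ll\psi(N)\ll N\log\log 3N .
$$

\begin{thm}\label{local}
\begin{enumerate}
\item Suppose that $v$ is not supersingular. There is a constant $c_v$ such
that, for $Y$ large, at most one integer $N$ in $J(Y)$ satisfies
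$m_v(N)>c_v\psi(N)$.
\item Suppose that $v$ is supersingular and let $\eps>0$. For $Y$ large in
terms of $\eps$ and for $X\ge Y$, the number of integers $N\le X$ in $J(Y)$
with $m_v(N)>\eps L(N)$ is $O_\eps((\log\log X)^2)$.
\end{enumerate}
\end{thm}

\subsection{The sum over all places.}

\begin{prop}\label{global}
We have
$$
\sum_w n_w\,m_w(N)=6\psi(N)\bigl(\log N+O(\log\log 3N)\bigr),
$$
where $w$ runs through all places of $K$. In particular $m_v(N)\ll L(N)$.
\end{prop}

\begin{proof}
Let $h$ be the absolute logarithmic Weil height and $h_F$ the stable Faltings
height. The numbers $j(E/C)-b$ are non-zero and are permuted by the Galois
group of $K$. Hence the left hand side equals $\sum_C h(j(E/C)-b)$, which is
$\sum_Ch(j(E/C))+O(\psi(N))$. By Th\'eor\`eme 3.2 of \cite{Aut},
$$
\frac1{\psi(N)}\sum_Ch_F(E/C)=h_F(E)+\frac12\log N-
\sum_{p^r\| N}\frac{p^r-1}{p^{r-1}(p^2-1)}\log p ,
$$
and the last sum is $O(\log\log 3N)$. By Proposition 2.1 of \cite{Sil}, every
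elliptic curve $A$ over $\ol\QQ$ satisfies
$|h(j(A))-12h_F(A)|\le 6\log(1+h(j(A)))+O(1)$. Faltings' inequality
$h_F(E/C)\le h_F(E)+\frac12\log N$ shows that this error is $O(\log\log 3N)$
for $A=E/C$. The formula follows. The last assertion holds because every
$m_w(N)$ is non-negative.
\end{proof}

\subsection{Archimedean places.}

Let $v$ be archimedean. Choose $\tau$ and $\tau'$ in the upper half plane with
$j(\tau)=a$ and $j(\tau')=b$. Let $U$ be a closed disc in the upper half plane,
with centre $\tau'$ and radius $\rho_0<1$, so small that
$|j(z)-b|\gg|z-\tau'|^3$ on $U$. Consider integer matrices
$\gamma=\left(\begin{smallmatrix}r&s\\t&u\end{smallmatrix}\right)$ of
determinant $N>0$ with $\gamma\tau\in U$. They satisfy
\begin{equation}\label{row}
|t\tau+u|^2=N\,\frac{{\rm Im}\,\tau}{{\rm Im}\,\gamma\tau},
\end{equation}
so all their entries are $O(\sqrt N)$. We put
$\delta(\gamma)=-\log|\gamma\tau-\tau'|$. This is finite because $E$ and $E'$
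are not isogenous. We call $\gamma$ a \emph{near-isogeny of degree $N$} if its
entries are coprime and $\delta(\gamma)>N^{1/4}$.

\begin{lem}\label{count}
For $0<\rho\le\rho_0$, the number of integer matrices $\gamma$ of determinant
$N$ with $|\gamma\tau-\tau'|\le\rho$ is $O(\rho\,\psi(N)+\sqrt N\,d(N))$.
\end{lem}

\begin{proof}
The integer $g=\gcd(t,u)$ divides $N$ and is $O(\sqrt N)$. By \eqref{row}, the
point $(t\tau+u)/g$ of $\ZZ\tau+\ZZ$ lies in an annulus of radius
$R\asymp\sqrt N/g$ and width $O(\rho R)$. For given $g$ there are therefore
$O(\rho N/g^2+\sqrt N/g)$ possible bottom rows. The bottom row determines the
top row up to an integer multiple of $(t,u)/g$, and adding $(t,u)/g$ changes
$\gamma\tau$ by $1/g$. So there are at most $2\rho g+1$ top rows. Summing over
$g\mid N$ gives $O(\rho\,\sigma(N)+\sqrt N\,d(N))$.
\end{proof}

\begin{prop}\label{archbulk}
If there is no near-isogeny of degree $N$, then $m_v(N)\ll\psi(N)$.
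\end{prop}

\begin{proof}
The subgroups $C$ correspond to the cosets $\SL_2(\ZZ)\gamma$ of primitive
matrices of determinant $N$, with $j(E/C)=j(\gamma\tau)$. Since $j(U)$ is a
neighbourhood of $b$, each $C$ with $j(E/C)\notin j(U)$ contributes $O(1)$.
Hence
$$
m_v(N)\le O(\psi(N))+3\sum_\gamma\delta(\gamma),
$$
the sum being over primitive $\gamma$ of determinant $N$ with
$\gamma\tau\in U$. By the hypothesis and Lemma \ref{count}, this sum is
$$
\int_0^{N^{1/4}}\#\{\gamma:\delta(\gamma)>y\}\,dy
\ \ll\ \psi(N)+N^{3/4}d(N)\ \ll\ \psi(N).\qedhere
$$
\end{proof}

We shall use the following consequence of Theorem I of \cite{Mas}. Let $z$ be
a point of the upper half plane with $j(z)$ algebraic. Then every algebraic
number $\alpha\ne z$ of degree at most $2$ and naive height at most $H$, with
$H\ge3$, satisfies
\begin{equation}\label{masser}
|z-\alpha|\gg_z\exp(-(\log H)^4).
\end{equation}
When $z$ is quadratic this follows already from Liouville's inequality.

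\begin{prop}\label{archgap}
Let $Y$ be large and put $B=\exp(Y^{1/20})$ and $\eta=\exp(-Y^{1/4}/2)$.
Any two integer matrices $\gamma$ with $0<\det\gamma\le B$ and
$|\gamma\tau-\tau'|\le\eta$ are proportional. If $E$ or $E'$ has complex
multiplication, there is no such matrix.
\end{prop}

\begin{proof}
If $\tau$ is quadratic, then $\gamma\tau$ is a quadratic number of height
$B^{O(1)}$, distinct from $\tau'$. Then \eqref{masser} gives
$Y^{1/4}\ll(\log B)^4=Y^{1/5}$, which is false for large $Y$. If $\tau'$ is
quadratic, we argue in the same way with $\gamma^{-1}\tau'$. This point is
within $O(\eta)$ of $\tau$ because $\gamma$ is a hyperbolic isometry.

Now suppose that $\tau$ is not quadratic and that $\gamma_1,\gamma_2$ are two
such matrices that are not proportional. The integer matrix
$\beta=(\det\gamma_1)\gamma_1^{-1}\gamma_2$ is not scalar, has entries $O(B)$,
and satisfies $|\beta\tau-\tau|\ll\eta$. Clearing the denominator of
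$\beta z-z$, we obtain a non-zero polynomial $P\in\ZZ[z]$ of degree at most
$2$, with coefficients $O(B)$, such that $|P(\tau)|\ll B\eta$. As
$|P(\tau)|<1$, this polynomial is not constant, and it has a root $\alpha$ with
$|\tau-\alpha|\le|P(\tau)|^{1/2}$. The number $\alpha$ has height $O(B)$ and is
distinct from $\tau$. Once more \eqref{masser} gives $Y^{1/4}\ll Y^{1/5}$.
\end{proof}

Primitive matrices with different determinants are not proportional. Thus
Propositions \ref{archbulk} and \ref{archgap} prove Theorem \ref{local} for
archimedean $v$.

\subsection{Places of multiplicative reduction.}

Let $v$ lie above a prime $p$.

\begin{prop}\label{tate}
If $|a|_v>1$ or $|b|_v>1$, then $m_v(N)\ll\psi(N)$ for all $N$.
\end{prop}

\begin{proof}
Integrality of the $j$-invariant is preserved by isogenies. So $m_v(N)=0$
unless both $|a|_v$ and $|b|_v$ exceed $1$. In that case let $q$, $q'$ and
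$q_C$ be the Tate parameters of $E$, $E'$ and $E/C$. The map sending a Tate
parameter to $1/j$ is an isometry, so
$$
|j(E/C)-b|_v=\frac{|q_C-q'|_v}{|q_C|_v\,|q'|_v}.
$$
This exceeds $1$ unless $|q_C|_v=|q'|_v$. Some positive power of $q_C$ is a
positive power of $q$. Hence all the $q_C$ with $|q_C|_v=|q'|_v$, for all $N$,
lie in a single coset of the group of roots of unity. That coset is closed in
$\CC_p$. It does not contain $q'$, because $E$ and $E'$ are not isogenous.
Therefore every term of $m_v(N)$ is bounded.
\end{proof}

\subsection{Places of good reduction.}

Now let $v$ lie above $p$ and let $|a|_v,|b|_v\le1$. Choose a finite extension
of the completed maximal unramified extension of $K_v$ over which both curves
have good reduction. Let $O$ be its ring of integers, $\pi$ a uniformiser,
$\ord$ the valuation with $\ord\pi=1$, and $e=\ord p$.

For $n\ge1$ let $\Lambda_n$ be the group of homomorphisms from $E$ to $E'$ over
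$O/\pi^n$. These groups form a decreasing sequence of lattices, on which the
degree is a positive definite integral quadratic form. Each $\Lambda_n$ has
finite index in $\Lambda_1$ (\cite{Kat}, Lemma 1.1.3). The rank is $4$ if $v$
is supersingular and at most $2$ otherwise. For $f\ne0$ in $\Lambda_1$, put
$$
\delta(f)=\max\{n: f\in\Lambda_n\}.
$$
This is finite, since an element of all the $\Lambda_n$ would come from an
isogeny over $O$. An elliptic curve over the residue field has at most
$\sigma(N)$ subgroup schemes of order $N$ and at most $24$ automorphisms. Hence
\begin{equation}\label{rep}
\#\{f\in\Lambda_1:\deg f=N\}\le24\,\sigma(N).
\end{equation}

We write $\Lambda=\Lambda_{2e}$. The ideal $p^2O$ has topologically nilpotent
divided powers. By the theorems of Serre-Tate and Grothendieck-Messing
\cite{Mes}, each $f\in\Lambda$ induces a map
$H^1_{\rm dR}(E'/O)\to H^1_{\rm dR}(E/O)$, additively in $f$. Moreover, for
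$n\ge2e$, we have $f\in\Lambda_n$ if and only if this map respects the Hodge
lines modulo $\pi^n$. Taking the relevant matrix entry, we get an additive map
$\ell\colon\Lambda\to O$ with
\begin{equation}\label{ell}
\delta(f)=\ord\ell(f)\qquad(f\in\Lambda,\ f\ne0).
\end{equation}
From now on ``primitive'' means primitive in $\Lambda$. A \emph{near-isogeny of
degree $N$} is a primitive $f$ of degree $N$ with $\delta(f)>N^{1/4}$.

\begin{prop}\label{formula}
We have
$$
m_v(N)=\frac{\log p}{2e}
\sum_{\substack{f\ {\rm primitive}\\ \deg f=N}}\delta(f)+O(\psi(N)).
$$
In particular $\delta(f)\ll L(\deg f)$ for every primitive $f$.
\end{prop}

\begin{proof}
All the $j(E/C)$ are integral at $v$, so
$m_v(N)=\frac{\log p}e\ord\Phi_N(a,b)$. Let
$\varphi_N=\prod_{k^2\mid N}\Phi_{N/k^2}$. In the universal deformation space
of the pair of special fibres, the locus to which an isogeny $f$ extends is
defined by one equation. Up to a unit, $\varphi_N$ is the product of these
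equations over the $f$ of degree $N$ taken up to sign (\cite{GK}, Lemma 4.1).
This holds for every $N$ and for both types of reduction, since the two sides
are prime to $p$ and define the same reduced divisor in characteristic zero.
Evaluating at $(E,E')$ and applying M\"obius inversion, we find
$$
2\ord\Phi_N(a,b)=\sum_{k^2\mid N}\mu(k)
\sum_{\substack{f\in\Lambda_1\\ \deg f=N/k^2}}\delta(f).
$$
The $f$ outside $\Lambda$ have $\delta(f)<2e$. By \eqref{rep} and the
inequality $\sigma(N/k^2)\le\sigma(N)/k^2$, they contribute $O(\psi(N))$.

We group the other terms according to the primitive vector $f_0$ of which $f$
is a positive multiple. Write $N=m^2\deg f_0$. By \eqref{ell}, the contribution
of $f_0$ is
$$
\sum_{k\mid m}\mu(k)\bigl(\delta(f_0)+\ord(m/k)\bigr).
$$
This equals $\delta(f_0)$ if $m=1$, equals $e$ if $m>1$ is a power of $p$, and
vanishes otherwise. Applying \eqref{rep} to the vectors $mf_0$ gives the
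formula. The last assertion follows from Proposition \ref{global}.
\end{proof}

\begin{lem}\label{span}
Let $B\ge2$ and let $f,g\in\Lambda$ be linearly independent, of degrees at most
$B$. Every non-zero $w\in\Lambda\cap(\QQ f+\QQ g)$ satisfies
$$
\min(\delta(f),\delta(g))\le\delta(w)+O(\log B).
$$
\end{lem}

\begin{proof}
Let $D$ be the Gram determinant of $f$ and $g$ for the integral bilinear form
$\deg(x+y)-\deg x-\deg y$. Then $0<D\le4B^2$, and $Dw\in\ZZ f+\ZZ g$ by
Cramer's rule. By \eqref{ell} we get
$\ord D+\delta(w)\ge\min(\delta(f),\delta(g))$.
\end{proof}

\begin{prop}\label{ordinary}
Suppose that $v$ is not supersingular. If there is no near-isogeny of degree
$N$, then $m_v(N)\ll\psi(N)$. For $Y$ large, any two non-zero elements $f$ of
$\Lambda$ with $\deg f\le\exp(Y^{1/20})$ and $\delta(f)>Y^{1/4}$ are
proportional.
\end{prop}

\begin{proof}
Since $\Lambda$ has rank at most $2$, it has $O(\sqrt N)$ vectors of degree
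$N$. The first assertion now follows from Proposition \ref{formula}. Two
independent vectors as in the second assertion would span $\Lambda\otimes\QQ$.
Lemma \ref{span}, applied to a fixed non-zero $w\in\Lambda$, would then give
$Y^{1/4}\ll Y^{1/20}$.
\end{proof}

This completes the proof of the first part of Theorem \ref{local}.

\subsection{Supersingular places.}

We keep the notation of the last subsection and suppose that $v$ is
supersingular.

\begin{lem}\label{ssbulk}
As $N$ tends to infinity,
$$
\sum_{f\in\Lambda_1,\ \deg f=N}\min(\delta(f),N^{1/4})=o(L(N)).
$$
\end{lem}

\begin{proof}
Let $r_n$ be the number of vectors of degree $N$ in $\Lambda_n$. The sum is at
most $\sum_{n\le N^{1/4}+1}r_n$. We claim that, for every $\kappa>0$,
\begin{equation}\label{thin}
r_n\ll_\kappa N^\kappa\bigl(\sqrt N+Np^{-n/(4e)}\bigr).
\end{equation}
By \eqref{ell}, a fixed non-zero vector of $\Lambda$ has order $\gg p^{n/e}$ in
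$\Lambda_1/\Lambda_n$. Take a Minkowski reduced basis $w_1,\dots,w_4$ of
$\Lambda_n$, with lengths $1\le\lambda_1\le\dots\le\lambda_4$. Then
$\lambda_4\gg p^{n/(4e)}$. A vector $\sum x_iw_i$ of degree $N$ has
$|x_i|\ll\sqrt N/\lambda_i$. So there are $O(\sqrt N(1+\sqrt N/\lambda_4))$
possible pairs $(x_3,x_4)$.

It remains to see that each pair occurs $O_\kappa(N^\kappa)$ times. Suppose it
occurs for at least three vectors, one of which is $f$. These vectors lie on a
circle, so two of their differences are independent, and thus
$\lambda_1,\lambda_2\ll\sqrt N$. The equation $\deg(f+xw_1+yw_2)=N$ in $(x,y)$
then has integer coefficients of size $O(N)$ and a positive definite quadratic
part. Completing squares, we map its solutions injectively to the integer
solutions of an equation $x'^2+Dy'^2=M$ with $0<D,M\ll N^{O(1)}$. There are at
most $6d(M)$ of these. This proves \eqref{thin}.

Now let $\theta>0$. By \eqref{rep}, the terms with $n\le\theta\log N$
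contribute $O(\theta L(N))$, with an absolute implied constant. By
\eqref{thin}, with $\kappa$ small in terms of $\theta$, the other terms
contribute $o(N)$. As $\theta$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is a form of the principle that small elements of a definite
quaternion order commute (compare \cite{GL}).

\begin{lem}\label{ranktwo}
Let $Y$ be large and put $B=\exp(Y^{1/20})$. The non-zero vectors
$f\in\Lambda$ with $\deg f\le B$ and $\delta(f)>Y^{1/4}$ span a $\QQ$-vector
space of dimension at most $2$.
\end{lem}

\begin{proof}
Let $f_1,f_2,f_3$ be three such vectors and let $n=\lceil Y^{1/4}\rceil$. Put
$\alpha=f_1^\vee f_2$ and $\beta=f_1^\vee f_3$, where $f_1^\vee$ is the dual
isogeny. These are endomorphisms of $E$ over $O/\pi^n$. Their commutator
$\xi=\alpha\beta-\beta\alpha$ acts as zero on the Lie algebra, which is free of
rank one. So does $\xi^\vee\xi=\deg\xi$. Hence the integer $\deg\xi$ is
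divisible by $\pi^n$. On the other hand $0\le\deg\xi\le4B^4<p^{n/e}$. It
follows that $\xi=0$. Commuting elements of a quaternion division algebra
generate a field of degree at most $2$. So $1,\alpha,\beta$ are linearly
dependent over $\QQ$, and hence so are $f_1,f_2,f_3$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{local}]
Let $\Pi$ be the intersection of $\Lambda$ with the vector space of Lemma
\ref{ranktwo}. Call an integer $N\le X$ in $J(Y)$ \emph{exceptional} if
$m_v(N)>\eps L(N)$. Every near-isogeny with degree in $J(Y)$ belongs to $\Pi$.
So, by Proposition \ref{formula} and Lemma \ref{ssbulk}, an exceptional $N$
satisfies
\begin{equation}\label{big}
\sum_{\substack{f\in\Pi\ {\rm primitive}\\ \deg f=N}}\delta(f)\gg\eps L(N).
\end{equation}
We may assume that an exceptional integer exists. Among the primitive vectors
of $\Pi$ of degree at most $B$, choose $f_0$ with $\delta(f_0)$ maximal. It is
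enough to count the exceptional $N$ different from $\deg f_0$.

Let $N$ be one of them. By \eqref{big}, the lattice $\Pi$ has rank $2$. Let $w$
be a shortest non-zero vector of $\Pi$ and put $M=\deg w$, so that
$M\le N\le X$. The vector $w$ is primitive, and Proposition \ref{formula} gives
$\delta(w)\ll L(M)$. Each $f$ in \eqref{big} is independent of $f_0$. By Lemma
\ref{span},
$$
\delta(f)=\min(\delta(f),\delta(f_0))\ll L(M)+Y^{1/20}.
$$
The vectors of degree $N$ in $\Pi$ lie on a circle of radius $\sqrt N$, at
mutual distances at least $\sqrt M$. Their number is therefore $O(\sqrt{N/M})$,
and \eqref{big} yields
$$
\eps L(N)\ll\sqrt{N/M}\,\bigl(L(M)+Y^{1/20}\bigr).
$$
The part involving $Y^{1/20}$ is at most $N^{11/20}$, so it can be absorbed in
the left hand side. Since $M\le N\le\psi(N)$, we conclude that
$$
\sqrt{N/M}\ll\eps^{-1}\psi(M)/M\ll\eps^{-1}\log\log X.
$$
Thus $N$ is the degree of a vector of $\Pi$ of degree at most $TM$, where
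$T\ll_\eps(\log\log X)^2$. A plane lattice with minimal degree $M$ has $O(T)$
such vectors.
\end{proof}

\section{Proof of main results.}

We first pass from the intervals $J(Y)$ to the interval $[1,X]$.

\begin{prop}\label{total}
Let $\eps>0$. The number of $N\le X$ with
$\sum_{v\in S}n_vm_v(N)>\eps L(N)$ is $O((\log\log X)^2)$. It is $O(\log^*X)$
if $S$ contains no supersingular place.
\end{prop}

\begin{proof}
Take $Y_0$ large and put $Y_{i+1}=\exp(Y_i^{1/20})$. Then
$Y_{i+2}\ge\exp(Y_i)$, so $[Y_0,X]$ meets $O(\log^*X)$ of the intervals
$J(Y_i)$, and these cover it. Each $N$ to be counted satisfies
$m_v(N)>\eps L(N)/|S|$ for some $v\in S$. By Theorem \ref{local}, a place that
is not supersingular accounts for at most one such $N$ in each interval. A
supersingular place accounts for $O((\log\log\min(X,Y_{i+1}))^2)$ of them in
$J(Y_i)$. For all but the last three intervals we have $Y_{i+1}\le\log X$, so
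the sum of these bounds is $O((\log\log X)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asympt}]
The first part follows from Propositions \ref{global} and \ref{total}. For the
second, take as exceptional set the set of $N$ with $m_v(N)>c_v\psi(N)$ for
some $v\in S$. Outside this set the formula follows from Proposition
\ref{global}. By Theorem \ref{local} the set has at most $|S|$ elements in
$J(Y)$ for large $Y$, and the covering just used gives the bound $O(\log^*X)$.
\end{proof}

For the other two theorems we have to pass from all the subgroups of order $N$
to one Galois orbit.

\begin{prop}\label{orbit}
Suppose that $E$ has no complex multiplication and that $b$ is integral outside
$S$. Let $C$ be cyclic of order $N$ and let $x=j(E/C)$. Then
$[K(x):K]\gg\psi(N)$. If $N$ is large and $x$ is $S$-integral with respect to
$b$, then $\sum_{v\in S}n_vm_v(N)\gg L(N)$.
\end{prop}

\begin{proof}
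Distinct cyclic subgroups of $E$ give distinct $j$-invariants. The group
$\GL_2(\ZZ/N\ZZ)$ permutes those of order $N$ transitively, and by Serre's open
image theorem \cite{Ser} the image of Galois in it has bounded index. This
proves the first assertion. By Th\'eor\`eme 1.1 of \cite{SU} we have
$h_F(E/C)\ge\frac12\log N-O(\log\log 3N)$ for each $C$. Hence
$h(x-b)\gg\log N$ for large $N$. If $x$ is $S$-integral with respect to $b$,
then $|x'-b|_v\ge1$ for every $v\notin S$ and every conjugate $x'$ of $x$.
Therefore
$$
L(N)\ll[K(x):K]\,h(x-b)
=\sum_{v\in S}n_v\sum_{x'}\log^+\frac1{|x'-b|_v}
\le\sum_{v\in S}n_vm_v(N).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may add to $S$ the places where $b$ is not integral, none of which is
supersingular. Every curve isogenous to $E$ is isomorphic over $\ol K$ to $E/C$
with $C$ cyclic, say of order $N$. By Proposition \ref{orbit}, each $N$ gives
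$O(1)$ Galois orbits, and an orbit of size at most $X$ has $N\ll X$. The
theorem now follows from Propositions \ref{orbit} and \ref{total}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
(1) At each finite place $v\in S$ where the curves have potentially good
reduction, we choose one ring $O$ over which all the curves and the given
isogenies extend. Suppose that $j(E/C)$ is $S$-integral with respect to all the
$j(E_i)$, with $C$ cyclic of large order $N$. By Propositions \ref{orbit},
\ref{archbulk}, \ref{tate} and \ref{ordinary}, for each $i$ there is a place of
$S$ at which there is a near-isogeny $f_i$ of degree $N$ from $E$ to $E_i$.
Since $k>|S|$, the same place $v$ occurs for two indices, say $1$ and $2$.

Let $g\colon E_2\to E_1$ be the given isogeny of non-square degree, viewed as
an integer matrix if $v$ is archimedean. The ratio of the degrees of $gf_2$ and
$f_1$ is not a square, so these two elements are not proportional. But
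$\delta(gf_2)\ge\delta(f_2)$ if $v$ is finite, and
$\delta(gf_2)\ge\delta(f_2)-O(1)$ if $v$ is archimedean. This contradicts
Proposition \ref{ordinary} or \ref{archgap} with $Y=N$. So $N$ is bounded.

(2) Take $K=\QQ$ and $S=\{\infty\}$, so that $I_S(l)=\log|\Phi_l(a,b)|$. By
Propositions \ref{global} and \ref{archbulk}, it suffices to show that there is
no near-isogeny $\gamma$ of large prime degree $l$. Suppose that there is one.
By Proposition \ref{archgap}, neither $\tau$ nor $\tau'$ is quadratic.

As $a$ and $b$ are real, we have $\ol\tau=c\tau$ and $\ol{\tau'}=c'\tau'$ with
$c,c'\in\GL_2(\ZZ)$ of determinant $-1$. The matrix $c^2$ fixes $\tau$, so it
is scalar. Hence $c$ has eigenvalues $1$ and $-1$, and the same holds for $c'$.
Complex conjugation shows that
$|c'^{-1}\gamma c\,\tau-\tau'|\ll|\gamma\tau-\tau'|$. Proposition
\ref{archgap} with $Y=l$ then gives $\gamma c=\pm c'\gamma$.

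Let $u_1,u_2$ be primitive integer eigenvectors of $c$ for its two eigenvalues,
and let $u_1',u_2'$ be those of $c'$. After renumbering, $\gamma u_i=s_iu_i'$
with non-zero integers $s_i$. Taking determinants, we get
$$
l\det(u_1,u_2)=s_1s_2\det(u_1',u_2').
$$
For large $l$ it follows that $l$ divides $s_1$ or $s_2$. This is impossible,
because the entries of $\gamma$, and hence the $s_i$, are $O(\sqrt l)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADEF} V.~Aslanyan, G.~A.~Dill, S.~Eterovi\'c, G.~Fowler,
\emph{Generic Zilber-Pink for Shimura varieties}, arXiv:2612.22702.

\bibitem{Aut} P.~Autissier, \emph{Hauteur des correspondances de Hecke},
Bull. Soc. Math. France 131 (2003), 421--433.

\bibitem{BIR} M.~Baker, S.~Ih, R.~Rumely, \emph{A finiteness property of
torsion points}, Algebra Number Theory 2 (2008), 217--248.

\bibitem{Cha} F.~Charles, \emph{Exceptional isogenies between reductions of
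pairs of elliptic curves}, Duke Math. J. 167 (2018), 2039--2072.

\bibitem{EY} B.~Edixhoven, A.~Yafaev, \emph{Subvarieties of Shimura varieties},
Ann. of Math. 157 (2003), 621--645.

\bibitem{GL} E.~Goren, K.~Lauter, \emph{Class invariants for quartic CM
fields}, Ann. Inst. Fourier 57 (2007), 457--480.

\bibitem{GK} B.~Gross, K.~Keating, \emph{On the intersection of modular
correspondences}, Invent. Math. 112 (1993), 225--245.

\bibitem{Hab} P.~Habegger, \emph{Singular moduli that are algebraic units},
Algebra Number Theory 9 (2015), 1515--1524.

\bibitem{HMR} S.~Herrero, R.~Menares, J.~Rivera-Letelier, \emph{There are at
most finitely many singular moduli that are $S$-units}, Compos. Math. 160
(2024), 732--770.

\bibitem{Kat} N.~Katz, \emph{Serre-Tate local moduli}, in Surfaces
alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem{Mas} D.~Masser, \emph{Elliptic functions and transcendence}, Lecture
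Notes in Math. 437, Springer, 1975.

\bibitem{Mes} W.~Messing, \emph{The crystals associated to Barsotti-Tate
groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem{OAI} OpenAI, \emph{Effective Zilber-Pink for mixed Shimura varieties},
preprint, 11 December 2026, as cited in \cite{ADEF}.

\bibitem{Pap} G.~Papas, \emph{The Zilber-Pink conjecture for curves in
$Y(1)^3$}, arXiv:2611.39180.

\bibitem{PST} J.~Pila, A.~Shankar, J.~Tsimerman, \emph{Canonical heights on
Shimura varieties and the Andr\'e-Oort conjecture}, with an appendix by
H.~Esnault and M.~Groechenig, arXiv:2109.08788.

\bibitem{Sch} S.~Schmid, \emph{Integrality properties in the moduli space of
elliptic curves: isogeny case}, preprint, 2019.

\bibitem{Ser} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{SSTT} A.~N.~Shankar, A.~Shankar, Y.~Tang, S.~Tayou, \emph{Exceptional
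jumps of Picard ranks of reductions of K3 surfaces over number fields}, Forum
Math. Pi 10 (2022), e21.

\bibitem{Sil} J.~Silverman, \emph{Heights and elliptic curves}, in Arithmetic
geometry, Springer, 1986, 253--265.

\bibitem{SU} L.~Szpiro, E.~Ullmo, \emph{Variation de la hauteur de Faltings
dans une classe de $\ol\QQ$-isog\'enie de courbe elliptique}, Duke Math. J. 97
(1999), 81--97.

\bibitem{Yaf} A.~Yafaev, \emph{A conjecture of Yves Andr\'e's}, Duke Math. J.
132 (2006), 393--407.

\end{thebibliography}

\end{document}
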